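\documentclass[letterpaper,11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{{\sf E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\gc}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}

\title{A short proof of Mantel's Theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{AMS subject classification: 05D40, 05C35, 05C80}
\footnotetext{Key words and phrases: Mantel's Theorem, random graph,
max cut, Harris' inequality}

\begin{abstract}
DeMarco and Kahn proved that if $p>Cn^{-1/2}\log^{1/2}n$, with $C$ a large
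constant, then with high probability all largest triangle-free subgraphs of
the random graph $G_{n,p}$ are bipartite. We give a short proof whose only
outside ingredients are the inequalities of Chernoff, Harris and Janson.
The main idea is to charge each cut for the edges that a triangle-free
subgraph would have to give up, and to apply Harris' inequality to the one
cut that is best after this charge.
\end{abstract}

\section{Introduction}

Mantel's Theorem says that the largest triangle-free subgraphs of $K_n$ are
bipartite. Babai, Simonovits and Spencer \cite{BSS} showed that the random
graph $G_{n,p}$ has the same property {\em w.h.p.}\ (that is, with
probability tending to 1 as $n\to\infty$) when $p\geq 1/2$.
Brightwell, Panagiotou and Steger \cite{BPS} extended this to
$p>n^{-1/250}$, and DeMarco and Kahn \cite{DK} found the order of the
threshold. Our purpose is to give a simple proof of their result.

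\begin{thm}[\cite{DK}]\label{MT}
For a suitable constant $C$ and any $p=p(n)>Cn^{-1/2}\log^{1/2}n$, w.h.p.\
all maximum triangle-free subgraphs of $G_{n,p}$ are bipartite.
\end{thm}

\noindent
The theorem has since been extended to cliques by DeMarco and Kahn
\cite{DK2}, and to all nonbipartite, edge-critical, strictly 2-balanced
graphs by Hoshen and Samotij \cite{HS}. It follows from \cite{HS} that any
$C>\sqrt3$ will do, and from \cite{HSZ} that $\sqrt3$ cannot be lowered.
Like \cite{DK}, we are content with a large $C$.

All of \cite{DK,DK2,HS} start from a stability theorem, for triangles that of
Kohayakawa, \L uczak and R\"odl \cite{KLR}: a maximum triangle-free subgraph
lies almost entirely in some cut. One then has to show that its edges inside
the two sides cost more crossing edges than they are worth. The obstacle is
that there are too many cuts for a union bound; indeed there are cuts to
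which some edge can be added at no cost. In \cite{DK} this is overcome by
classifying the atypical vertices and pairs of each cut, counting triangles
on the typical pairs, and treating the others by exposing the graph in three
stages. In \cite{DK2,HS}, and recently for the Fano plane in \cite{Hoshen},
Harris' inequality is used for maximum cuts, and cuts that are nearly
maximum are reached through ``rigidity'' and a delicate switching argument.

We also use Harris' inequality, an idea we take from
\cite[Section 10]{DK2}. The new point is to maximize the size of a cut
{\em minus the cost just mentioned}. The maximizer still has the
monotonicity that Harris' inequality requires, and a bound for this one cut
is automatically a bound for all of them. So atypical pairs, nearly maximum
cuts and rigidity never have to be considered. We also include a one-page
proof of the stability we need, so that no regularity, transference or
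container theorem is invoked.

\medskip
Section \ref{Outline} derives Theorem \ref{MT} from three lemmas.
Section \ref{Prelim} recalls the standard inequalities, the lemmas are proved
in Sections \ref{PL1}--\ref{PL3}, and Section \ref{Remarks} says more about
sources and scope.

\medskip\noindent
{\bf Usage.}
We write $G=G_{n,p}$ and $V=V(G)=\{1,\ldots,n\}$. A graph $H$ is identified
with its edge set, so $|H|$ counts edges, and $V(H)$, for $H\neq G$, is the
set of vertices lying in edges of $H$. Neighborhoods and degrees are $N_H(x)$
and $d_H(x)$, with the subscript dropped when $H=G$. The edges of $H$ inside
$A$ form $H[A]$, and those between disjoint sets $A$ and $B$ form $H[A,B]$.
A {\em cut} is an ordered partition $\Pi=(A,B)$ of $V$. Its size is
$|\Pi|=|G[A,B]|$, and $b(G)$ is the largest size of a cut. Logarithms are
natural.

\section{Outline}\label{Outline}

Fix $\eps=1/2000$ and $\vt=\eps^4/40$, and let $C$ be large in terms of
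these ($C=4(8/\vt)^{5/2}$ is enough). Throughout, $n$ is large and
\[
np^2>C^2\log n .
\]

Our first two lemmas give lower bounds on $b(G)-|F[A,B]|$ for a
triangle-free $F$. The first, which is the heart of the matter, deals with
low degrees in $F[A]$, and the second with high degrees.

\begin{lemma}\label{low}
W.h.p.
\[
b(G)-|F[A,B]|\geq |Q|np^2/160
\]
for every triangle-free $F\sub G$, cut $(A,B)$ with $|B|\geq n/10$, and
$Q\sub F[A]$ of maximum degree at most $\lceil 1/p\rceil$.
\end{lemma}

\begin{lemma}\label{high}
W.h.p.
\[
b(G)-|F[A,B]|\geq \min\{\eps^2|X|n^2p^3/4,\ \eps^4n^2p/16\}
\]
for every triangle-free $F\sub G$, cut $(A,B)$, and set $X$ of vertices each
having at least $\eps np$ $F$-neighbors in $A$ and at least $\eps np$ in $B$.
\end{lemma}

The third lemma is the stability theorem of \cite{KLR} in our range of $p$.
A reader willing to quote that theorem, as the earlier proofs do, may skip
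Section \ref{PL3}.

\begin{lemma}\label{stab}
W.h.p.\ for every triangle-free $F\sub G$ with $|F|\geq|G|/2$ there is a cut
$(A,B)$ with $|F[A]|+|F[B]|\leq\vt n^2p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{MT}]
Assume the conclusions of the three lemmas, and also that
$|G|=(1+o(1))n^2p/2$ and all degrees are at most $2np$
(Proposition \ref{deg}). Let $F$ be a maximum triangle-free subgraph of $G$,
so that $|F|\geq b(G)\geq |G|/2$. Choose a cut $(A,B)$ with $|F[A,B]|$
maximum, naming the sides so that $|F[A]|\geq |F[B]|$, and put $I=F[A]$.
It is enough to show that $I=\emptyset$.

Since $b(G)\leq|F|$, we have
\begin{equation}\label{gap}
b(G)-|F[A,B]|\leq 2|I|.
\end{equation}
By Lemma \ref{stab} and the choice of the cut, $|I|+|F[B]|\leq\vt n^2p$.
In particular $2np|B|\geq|F[A,B]|\geq n^2p/5$, so $|B|\geq n/10$.

Let $X=\{x\in A:d_I(x)\geq\eps np\}$. Each $x\in X$ also has at least
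$\eps np$ $F$-neighbors in $B$, since moving it to $B$ does not increase
$|F[A,B]|$. As $2|I|\leq 2\vt n^2p<\eps^4n^2p/16$, Lemma \ref{high} and
\eqref{gap} give $\eps^2|X|n^2p^3/4\leq 2|I|$, whence
\begin{equation}\label{Xbd}
2np|X|\leq 16|I|/(\eps^2np^2)\leq |I|/4.
\end{equation}

Let $Q$ be a maximal subgraph of $I$ with all degrees at most
$\lceil 1/p\rceil$. Lemma \ref{low} and \eqref{gap} give
\begin{equation}\label{Qbd}
np^2|Q|\leq 320|I|.
\end{equation}
Each edge of $I\sm Q$ contains a vertex of $Q$-degree $\lceil 1/p\rceil$.
There are at most $2p|Q|$ such vertices, and those not in $X$ have $I$-degree
less than $\eps np$. So, using $\eps np^2\geq1$, \eqref{Xbd} and \eqref{Qbd},
\[
|I|\leq |Q|+2p|Q|\cdot\eps np+2np|X|
\leq 3\eps np^2|Q|+|I|/4
\leq (960\eps+1/4)|I|.
\]
Since $960\eps+1/4<1$, this forces $I=\emptyset$.
\end{proof}

\section{Preliminaries}\label{Prelim}

The following three inequalities can be found in \cite[Chapter 2]{JLR}.
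We state Janson's only in the case we need.

\begin{thm}[Chernoff]\label{Chern}
If $\xi$ is binomial with mean $\mu$, and $t>0$, then
\[
\Pr(\xi\geq\mu+t)\leq\exp\left[-\tfrac{t^2}{2(\mu+t/3)}\right]
\quad\mbox{and}\quad
\Pr(\xi\leq\mu/2)\leq e^{-\mu/8}.
\]
\end{thm}

\begin{thm}[Harris]\label{Harris}
If $\mathcal{A}$ is an increasing and $\mathcal{B}$ a decreasing event in
finitely many independent $\{0,1\}$-valued random variables, then
$\Pr(\mathcal{A}\cap\mathcal{B})\leq\Pr(\mathcal{A})\Pr(\mathcal{B})$.
\end{thm}

\begin{thm}[Janson]\label{Janson}
If $Q$ is a graph and $S$ contains each vertex of $Q$ independently with
probability $q$, then
\[
\Pr(Q[S]=\emptyset)\leq
\exp\Big[-q^2|Q|+q^3\sum_v\tbinom{d_Q(v)}{2}\Big].
\]
\end{thm}

\begin{prop}\label{deg}
W.h.p.\ $|G|=(1+o(1))n^2p/2$ and, for all distinct $x,y\in V$,
\[
d(x)\leq 2np\quad\mbox{and}\quad |N(x)\cap N(y)|\leq 2np^2.
\]
\end{prop}

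\begin{proof}
Each of these quantities is binomial. Theorem \ref{Chern} gives the first
assertion, and shows that each of the at most $n^2$ remaining inequalities
fails with probability at most $\exp[-3np^2/8]<n^{-3}$.
\end{proof}

\section{Proof of Lemma \ref{low}}\label{PL1}

The case $Q=\emptyset$ is trivial. Fix a nonempty $Q\sub\binom V2$ of maximum
degree at most $\lceil1/p\rceil$ (we do not condition on $Q\sub G$), and set
$m=|Q|np^2/160$. Let $\cC$ be the set of cuts $(A,B)$ with $V(Q)\sub A$ and
$|B|\geq n/10$. We may assume $\cC\neq\emptyset$, and we fix a linear order
on it.

For $S\sub V$, let $\tau(S)$ be the least number of vertices meeting all
edges of $Q[S]$. For $\Pi=(A,B)\in\cC$, define
\[
\gl(\Pi)=\sum_{z\in B}\tau(N(z))
\quad\mbox{and}\quad
\vp(\Pi)=|\Pi|-\gl(\Pi),
\]
and let $\Pi^*$ be the first member of $\cC$ at which $\vp$ is maximum.

Suppose $F\sub G$ is triangle-free and contains $Q$, and let
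$\Pi=(A,B)\in\cC$. For each $z\in B$, the set $(N(z)\cap A)\sm N_F(z)$ meets
every edge of $Q[N(z)]$, so $F$ omits at least $\tau(N(z))$ of the edges of
$G$ from $z$ to $A$. Thus
\[
|F[A,B]|\leq\vp(\Pi)\leq\vp(\Pi^*)\leq b(G)-\gl(\Pi^*).
\]
The lemma will therefore follow from
\begin{equation}\label{main}
\Pr(\gl(\Pi^*)\leq m)\leq e^{-m},
\end{equation}
since $e^{-m}\leq n^{-3|Q|}$, there are at most $n^{2t}$ choices of $Q$ with
$|Q|=t$, and $\sum_{t\geq1}n^{-t}=o(1)$.

\medskip
We first prove the same bound for a {\em fixed} $\Pi=(A,B)\in\cC$:
\begin{equation}\label{fixed}
\Pr(\gl(\Pi)\leq m)\leq e^{-m}.
\end{equation}
Given $z\in B$, form $S$ by keeping each vertex of $N(z)\cap V(Q)$
independently with probability $1/2$. Given $N(z)$, a particular smallest set
meeting all edges of $Q[N(z)]$ is entirely discarded with probability
$2^{-\tau(N(z))}$, and in that case $Q[S]=\emptyset$. We also have
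$\sum_v\binom{d_Q(v)}2\leq(\lceil 1/p\rceil-1)|Q|\leq|Q|/p$.
So Theorem \ref{Janson}, with $q=p/2$, gives
\[
\E\, 2^{-\tau(N(z))}\leq\Pr(Q[S]=\emptyset)\leq\exp[-|Q|p^2/8].
\]
The sets $N(z)\cap V(Q)$, $z\in B$, are independent, as
$B\cap V(Q)=\emptyset$. Hence
$\E\,2^{-\gl(\Pi)}\leq\exp[-|B||Q|p^2/8]\leq e^{-2m}$, and Markov's
inequality bounds the probability in \eqref{fixed} by $2^me^{-2m}\leq e^{-m}$.

\medskip
To pass from $\Pi$ to $\Pi^*$, we observe that
\begin{equation}\label{mono}
\mbox{the event $\{\Pi^*=\Pi\}$ is increasing in the edges between $V(Q)$
and $B$.}
\end{equation}
Indeed, add to $G$ a new edge $yz$ with $y\in V(Q)$ and $z\in B$, and
consider any $\Pi'=(A',B')\in\cC$, recalling that $y\in A'$. If $z\in A'$,
then neither $|\Pi'|$ nor $\gl(\Pi')$ changes. If $z\in B'$, then $|\Pi'|$
increases by 1 and $\gl(\Pi')$ by
\[
\delta:=\tau(N(z)\cup\{y\})-\tau(N(z))\in\{0,1\},
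\]
which does not depend on $\Pi'$. So $\vp(\Pi)$ increases by $1-\delta\geq0$,
and no member of $\cC$ gains more. If $\Pi$ was the first maximizer, then it
still is. This proves \eqref{mono}.

The event $\{\gl(\Pi)\leq m\}$ depends only on the edges between $V(Q)$ and
$B$, and is decreasing. Conditioning on the status of all other pairs,
applying Theorem \ref{Harris} and \eqref{fixed}, and then averaging, we obtain
\[
\Pr(\Pi^*=\Pi,\ \gl(\Pi)\leq m)\leq e^{-m}\Pr(\Pi^*=\Pi).
\]
Summing over $\Pi\in\cC$ gives \eqref{main}.\qed

\section{Proof of Lemma \ref{high}}\label{PL2}

Let $s=\lceil\eps np\rceil$. For $k\geq1$ and $s$-subsets
$Y_1,Z_1,\ldots,Y_k,Z_k$ of $V$ with $Y_i\cap Z_i=\emptyset$, consider the
set of pairs
\[
W=\bigcup_{i=1}^k\{yz:y\in Y_i,\ z\in Z_i\}.
\]
W.h.p., for all such choices,
\begin{equation}\label{W}
|W|\geq ks^2/2\quad\Longrightarrow\quad|G\cap W|\geq ks^2p/4.
\end{equation}
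Indeed, by Theorem \ref{Chern} the probability of a violation is at most
$\sum_{k\geq1}n^{2ks}\exp[-ks^2p/16]$, which is $o(1)$ because
$sp\geq\eps np^2\geq48\log n$.

Assume \eqref{W} and the conclusions of Proposition \ref{deg}, and let $F$,
$(A,B)$ and $X\neq\emptyset$ be as in the lemma. Put
$k=\min\{|X|,\lceil\eps^2/(4p^2)\rceil\}$. Choose distinct
$x_1,\ldots,x_k\in X$ and $s$-sets $Y_i\sub N_F(x_i)\cap A$ and
$Z_i\sub N_F(x_i)\cap B$. For $i\neq j$, both $Y_i\cap Y_j$ and $Z_i\cap Z_j$
have size at most $2np^2$. Since $k-1\leq\eps^2/(4p^2)$, it follows that
\[
|W|\geq ks^2-\tbinom k2(2np^2)^2\geq ks^2-k(\eps np)^2/2\geq ks^2/2.
\]
All pairs in $W$ join $A$ to $B$, and none is in $F$, since $F$ is
triangle-free. So by \eqref{W},
\[
b(G)-|F[A,B]|\geq|G\cap W|\geq k\eps^2n^2p^3/4,
\]
which is at least the minimum in the lemma.\qed

\section{Proof of Lemma \ref{stab}}\label{PL3}

Set $\gc=\vt/8$. Suppose $G$ satisfies the conclusions of
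Proposition \ref{deg}, and let $F\sub G$ be triangle-free. In two greedy
stages we build a graph $D\supseteq F$ and, for each vertex $x$, a set $K_x$
that spans few edges of $D$ and contains most of $N_F(x)$.

\medskip\noindent
(i) Start with $D=\binom V2$. As long as some $N_F(x)$ spans more than
$\gc^3n^2p^2/2$ edges of $D$, delete these edges from $D$. This takes at most
$\gc^{-3}p^{-2}$ steps, and no edge of $F$ is ever deleted. From now on $D$
is the final graph.

\medskip\noindent
(ii) For each $x\in V$ do the following. Call $u\in N_F(x)$ {\em light} if it
has at most $\gc^2np$ $D$-neighbors in $N_F(x)$; by (i), all but at most
$\gc np$ vertices of $N_F(x)$ are light. Start with $U=V$. As long as some
light $u$ has at least $\gc n$ $D$-neighbors in $U$, delete these neighbors
from $U$. This takes at most $1/\gc$ steps, and so deletes at most $\gc np$
vertices of $N_F(x)$. Finally set
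\[
K_x=\{v\in U:|N_D(v)\cap U|<\gc n\}.
\]
Every light vertex remaining in $U$ belongs to $K_x$. Thus
\begin{equation}\label{Kx}
|N_F(x)\sm K_x|\leq2\gc np
\quad\mbox{and}\quad
|D[K_x]|\leq\gc n^2/2.
\end{equation}

\medskip
There are few possible outcomes $(D,(K_x)_{x\in V})$. The graph $D$ is
determined by the at most $\gc^{-3}p^{-2}$ sets used in (i), each of size at
most $2np$. Given $D$, each $K_x$ is determined by the at most $1/\gc$
vertices $u$ used in (ii). Padding these lists with blanks gives a string of
fixed length at most $3\gc^{-3}n/p$, in $n+1$ symbols, from which the outcome
can be read without knowing $F$ or $G$. So all outcomes lie in a nonrandom
family $\cK$ with
\[
|\cK|\leq\exp[4\gc^{-3}np^{-1}\log n]
\leq\exp[4\gc^{-3}C^{-2}n^2p]\leq\exp[\gc^2n^2p/4].
\]

For each member of $\cK$, let $A$ be the first largest of its sets $K_x$,
let $B=V\sm A$, and define $P_0=D[A]$,
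\[
P_1=\{xy:x\in B,\ y\in K_x,\ x<y\},\qquad
P_2=\{xy:x\in B,\ y\in K_x,\ x>y\}.
\]
By Theorem \ref{Chern}, each of the inequalities
\begin{equation}\label{Pi}
|G\cap P_i|\leq p|P_i|+\gc n^2p\qquad(i=0,1,2)
\end{equation}
fails with probability at most $\exp[-\gc^2n^2p/2]$. So w.h.p.\ they hold for
all members of $\cK$, and we assume this.

Now take the member produced by $F$. By \eqref{Kx} and \eqref{Pi},
\[
2|F[A]|\leq2|G\cap P_0|\leq3\gc n^2p,
\]
and, since $|P_1|+|P_2|\leq\sum_{x\in B}|K_x|\leq|B||A|\leq n^2/4$,
\begin{align*}
|F[A,B]|+2|F[B]|=\sum_{x\in B}d_F(x)
&\leq|G\cap P_1|+|G\cap P_2|+2\gc n^2p\\
&\leq(1/4+4\gc)n^2p.
\end{align*}
Adding these gives $|F|+|F[A]|+|F[B]|\leq(1/4+7\gc)n^2p$. If
$|F|\geq|G|/2=(1/4+o(1))n^2p$, then $|F[A]|+|F[B]|\leq8\gc n^2p=\vt n^2p$.\qed

\section{Remarks}\label{Remarks}

\noindent
{\bf Sources.}
Several features of the argument come from \cite{DK}: starting from a maximum
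cut of $F$ and its denser side, passing to a subgraph $Q$ with degrees
$O(1/p)$, and optimizing over the cuts that have $V(Q)$ on one side. The
division into a low-degree subgraph and a family of stars with $\eps np$
leaves on each side appears in \cite{HS}, where Janson's inequality is also
used for a fixed cut. Random thinning, used here to get a lower tail bound
from Theorem \ref{Janson}, is a familiar device. What appears to be new is
the use of $\Pi^*$ and its monotonicity \eqref{mono}.

\bigskip\noindent
{\bf Stability.}
The construction in Section \ref{PL3} is in the spirit of the method of
Kleitman and Winston \cite{KW} and of hypergraph containers \cite{BMS,ST}.
The closing count is the triangle case of F\"uredi's stability argument
\cite{Furedi}, with the sets $K_x$ in the role of neighborhoods. The
stability theorem itself holds already when $p$ is a large multiple of
$n^{-1/2}$, and an elementary proof in that range was given by DeMarco, Hamm
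and Kahn \cite{DHK}. Our proof of Lemma \ref{stab} uses the extra logarithm
in Theorem \ref{MT} to pay for a crude bound on $|\cK|$.

\bigskip\noindent
{\bf Larger cliques.}
The proof of \eqref{mono} relies on the fact that the effect of a new edge
$yz$ on $\gl$ depends on the cut only through the side containing $z$. For
larger cliques the corresponding effect also depends on where other vertices
lie, and we do not claim a new proof of the results of \cite{DK2,HS}.

\end{document}
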